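# A short proof of the existence of integral Brakke solutions to two-dimensional Navier–Stokes/mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Tonegawa proved that the two-dimensional Navier–Stokes/Allen–Cahn system converges to a global weak solution of the Navier–Stokes/mean curvature flow system. The limit interface is integral and satisfies both Brakke's inequality and a transport identity for the phase. We give a much shorter proof of the full theorem, based on three elementary lemmas. The main one is an $L^2$ form of Modica's inequality, proved by integration by parts.

## 1. Introduction

### 1.1 The theorem

Let $\mathbb T^2=\mathbb R^2/(2\mathbb Z)^2$, $W(s)=(1-s^2)^2$, $g(s)=\sqrt2\,(1-s^2)$ and $\sigma=\int_{-1}^1g$. Thus $g^2=2W$ and $W'=gg'$. The Navier–Stokes/Allen–Cahn system is

$$
\begin{aligned}
&\partial_tv_\varepsilon+\operatorname{div}(v_\varepsilon\otimes v_\varepsilon)-\Delta v_\varepsilon+\nabla\Pi_\varepsilon=-\tfrac{\varepsilon}{\sigma}\operatorname{div}(\nabla u_\varepsilon\otimes\nabla u_\varepsilon),\qquad \operatorname{div}v_\varepsilon=0,\\
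&\partial_tu_\varepsilon+v_\varepsilon\cdot\nabla u_\varepsilon=-w_\varepsilon/\varepsilon,\qquad w_\varepsilon:=-\varepsilon\Delta u_\varepsilon+W'(u_\varepsilon)/\varepsilon .
\end{aligned}\tag{1}
$$

Its interfacial energy and dissipation densities are

$$
e_\varepsilon=\frac1\sigma\Big(\frac\varepsilon2|\nabla u_\varepsilon|^2+\frac{W(u_\varepsilon)}\varepsilon\Big),\qquad a_\varepsilon=\frac{w_\varepsilon^2}{\sigma\varepsilon}.
$$

A finite measure $\omega$ on $\mathbb T^2$ is *integral* if $\omega=\theta\,\mathcal H^1\llcorner\Gamma$, where $\Gamma$ is countably $1$-rectifiable and $\theta$ takes positive integer values. We write $P$ for the projection onto its tangent line, and $P^\perp=I-P$. It has *generalized mean curvature* $H$ if $\operatorname{div}(P\omega)=H\omega$. On an interface, Sobolev functions are evaluated through their precise representatives.

**Theorem** (Liu–Tonegawa [1, Theorem 1.1]). *Let $E_0\subset\mathbb T^2$ have finite perimeter, and let $v_0\in L^2(\mathbb T^2;\mathbb R^2)$ be divergence free with mean zero. Then there exist*

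- *a divergence-free, mean-zero field $v\in L^\infty([0,\infty);L^2)\cap L^2([0,\infty);\dot H^1)$,*
- *a pressure $\Pi$ belonging to $L^2_{\rm loc}([0,\infty);L^r)$ for every $r\in(1,2)$,*
- *Radon measures $\lambda_t$ and sets of finite perimeter $E(t)$, for $t\ge0$,*

*with the following properties, where $\lambda:=\lambda_t\,dt$.*

**(a)** *For a.e. $t$, $\lambda_t$ is integral and has generalized mean curvature $H(\cdot,t)$. Moreover $H\in L^2(\lambda)$, and $v\in L^2(\lambda)$ on bounded time intervals. We have $E(0)=E_0$, $\lambda_0=|\nabla\mathbf 1_{E_0}|$, and $|\nabla \mathbf 1_{E(t)}|\le\lambda_t$ for every $t$.*

**(b)** *For every $\eta\in C^1_c(\mathbb T^2\times[0,\infty);\mathbb R^2)$,*

$$
\int_0^\infty\!\!\int\big(-v\cdot\partial_t\eta+(\nabla v-v\otimes v):\nabla\eta-\Pi\operatorname{div}\eta\big)\,dx\,dt=\int v_0\cdot\eta(\cdot,0)\,dx+\int H\cdot\eta\,d\lambda .
$$

**(c)** *For all $0\le t_1<t_2$ and all nonnegative $\zeta\in C^1_c(\mathbb T^2\times[0,\infty))$,*

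$$
\int\zeta\,d\lambda_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\zeta+(\nabla\zeta-\zeta H)\cdot(H+P^\perp v)\big)\,d\lambda_t\,dt .
$$

**(d)** *The map $t\mapsto\mathbf 1_{E(t)}$ belongs to $C^{0,1/2}_{\rm loc}([0,\infty);L^1)$. For all $0\le t_1<t_2$ and $\phi\in C^1(\mathbb T^2\times[0,\infty))$, with $\nu_{E(t)}$ the outer normal,*

$$
\int_{E(t)}\phi\,dx\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{E(t)}(\partial_t\phi+v\cdot\nabla\phi)\,dx\,dt+\int_{t_1}^{t_2}\!\!\int_{\partial^*E(t)}\phi\,H\cdot\nu_{E(t)}\,d\mathcal H^1dt .
$$

The measure $\mu_t$ of [1] is $\sigma\lambda_t$. In [1], (c) is stated for a.e. $t_1,t_2$, with a remark on extending it to all times. Here it is obtained for all times directly.

As in [1], the solution is a subsequential limit of solutions of (1). We allow any smooth initial data such that $v_\varepsilon(0)$ is divergence free with mean zero, $|u_\varepsilon(0)|\le1$, and

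$$
v_\varepsilon(0)\to v_0\ \text{ in }L^2,\qquad u_\varepsilon(0)\to2\cdot\mathbf 1_{E_0}-1\ \text{ in }L^1,\qquad \int e_\varepsilon(0)\,dx\to|\nabla\mathbf 1_{E_0}|(\mathbb T^2).\tag{2}
$$

Such data exist by the Modica–Mortola construction [12].

### 1.2 Previous work

Liu, Sato and Tonegawa [3] constructed global solutions for shear-thickening fluids, which excludes the Newtonian case. Hensel and Liu [4] proved convergence of (1) as long as a smooth limit flow exists. Poiatti constructed De Giorgi-type varifold solutions, leaving integrality open (see [1, §1.3]). For a *prescribed* velocity in the energy class, Liu and Tonegawa [2] obtained a Brakke flow, and Tashiro [10] proved its transport identity. To my knowledge, [1] contains the only earlier proof of the Theorem.

### 1.3 What is new

The contribution is the proof. Three short lemmas replace the following parts of [1].

| Task | In [1] | Here |
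|---|---|---|
| Control $v_\varepsilon$ on the diffuse interface | Diffuse monotonicity formula, optimization over scales, elliptic estimates below scale $\varepsilon$, Meyers–Ziemer inequality | Lemmas 1 and 2 |
| Identify the limit stress | Static discrepancy and varifold convergence theorems, with two truncations to good times | Lemmas 1 and 3 |
| Identify the transport term | Stream functions and a first-variation identity | Strong $L^2$ convergence and Lemma 2 |
| Prove (d) | $L^2$-flows, space-time density bounds, blow-up, slicing, coarea formula | Lemma 3 |

Brakke's perpendicularity theorem is not needed either.

I know of no earlier occurrence of Lemma 1, which is a quantitative version of Modica's inequality [11]. Lemma 2 is in the spirit of Gagliardo's proof of the Sobolev inequality. Lemma 3 is a known principle (compare [15] and [8, Proposition 3.3]), for which we give a direct proof.

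Several ideas are borrowed:

- From [1] I keep the pressure estimate and the idea of proving (c) by subtracting the kinetic energy balance from the total one.
- Applying a static integrality theorem at almost every time follows [7, 8].
- Identifying the limit stress from its eigenvalues and trace follows Ambrosio and Soner [14].
- Deducing (d) from tangency in space-time goes back to Mugnai and Röger [8]; see also [9, 10].

### 1.4 Quoted results

We quote two results, both of which are also quoted in [1]. Neither concerns the limit of the coupled evolution.

**(F1) Fixed $\varepsilon$** (Lin–Liu [13]). *For smooth data as above, (1) has a global smooth solution. It satisfies $|u_\varepsilon|\le1$ and $\int v_\varepsilon\,dx=0$.*

On the torus this is the usual two-dimensional Navier–Stokes argument. The maximum principle and the energy identity bound $Z=(v_\varepsilon,\nabla u_\varepsilon)$ in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4_{t,x}$. The estimate $\frac d{dt}\|\nabla Z\|_2^2\le C_\varepsilon(\|Z\|_4^4\|\nabla Z\|_2^2+\|Z\|_2^2)$ then excludes blow-up.

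**(F2) Static integrality** (Röger–Schätzle [5, Theorems 4.1 and 5.1]; see also [6]). *Let $u_\varepsilon\in C^2(\mathbb T^2)$, $\varepsilon\to0$, be a sequence with $\sup_\varepsilon\int(e_\varepsilon+a_\varepsilon)\,dx<\infty$. If $e_\varepsilon\,dx$ converges weakly to a measure, that measure is integral.*

We also use the compactness theorems of Helly and Aubin–Lions–Simon [16], De Giorgi's structure theorem, and these textbook facts [17, 18]:

- A rectifiable set of codimension one is covered, up to a null set, by countably many $C^1$ hypersurfaces.
- Two such sets have the same tangent plane almost everywhere on their intersection.
- The mollifications of a function in $H^1(\mathbb T^2)$ converge $\mathcal H^1$-a.e. to its precise representative.

## 2. Three lemmas

**Lemma 1** ($L^2$ Modica inequality). *There is an absolute constant $C$ such that, for every $\varepsilon>0$ and every smooth $u:\mathbb T^2\to[-1,1]$,*

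$$
\Big\|\Big(\frac\varepsilon2|\nabla u|^2-\frac{W(u)}\varepsilon\Big)^+\Big\|_2\le C\,\Big\|\varepsilon\Delta u-\frac{W'(u)}\varepsilon\Big\|_2 .
$$

*Proof.* Both sides scale in the same way, so we may take $\varepsilon=1$ on a torus of arbitrary size. Write $g,g',g''$ for their values at $u$, and note that $0\le g\le\sqrt2$ and $g''=-2\sqrt2$. Put

$$
w=-\Delta u+gg',\qquad q=|\nabla u|,\qquad z=(q-g)^+,\qquad U=\{z>0\}.
$$

Then $z\le q$ and $\frac12(q^2-g^2)^+\le zq$. It suffices to prove $\|zq\|_2\le C\|w\|_2$.

On $U$ the unit vector $\nu=\nabla u/q$ is smooth. Let $X=z\nu$ on $U$ and $X=0$ elsewhere. Both $z$ and $X$ are Lipschitz, and their derivatives vanish a.e. outside $U$. On $U$, since $\nu\cdot\partial_j\nu=0$ and $\nabla q=\nabla z+g'\nabla u$,

$$
\nabla X:\nabla^2u=\nabla(z\nu):\nabla(q\nu)=|\nabla z|^2+g'\nabla u\cdot\nabla z+zq|\nabla\nu|^2 .
$$

Integration by parts gives

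$$
\begin{aligned}
-\int w\operatorname{div}X&=\int\nabla X:\nabla^2u+\int(g'^2+gg'')\,zq,\\
\int g'\nabla u\cdot\nabla z&=-\int z\,(g''q^2+g'\Delta u)=\int z\,(g'w-g''q^2-gg'^2).
\end{aligned}
$$

Combining these three identities and using $q-g=z$ on $U$, we get

$$
J:=\int_U\Big(|\nabla z|^2+zq|\nabla\nu|^2+g'^2z^2+2\sqrt2\,qz^2\Big)=-\int w\,(\operatorname{div}X+g'z).
$$

On $U$ we have $\operatorname{div}X=\nu\cdot\nabla z+z\operatorname{div}\nu$ and $z^2\le zq$. Hence $\|\operatorname{div}X\|_2+\|g'z\|_2\le CJ^{1/2}$, and therefore $J\le C\|w\|_2^2$.

Finally, $z^2q^2=gqz^2+z^3q$. The first term has integral at most $J/2$. For the second, $|u|\le1$ gives

$$
\int z^3q=\int z^2X\cdot\nabla u=-\int_U u\,z^2\,(\operatorname{div}X+2\nu\cdot\nabla z)\le C\|zq\|_2\,J^{1/2}.
$$

Thus $\|zq\|_2^2\le CJ\le C\|w\|_2^2$. ∎

**Lemma 2** (Trace inequality). *Let $S$ be a $2\times2$ matrix of measures on $\mathbb T^2$ with $D:=|S|(\mathbb T^2)+|\operatorname{div}S|(\mathbb T^2)<\infty$. Let $0\le b\in L^2(\mathbb T^2)$ be such that $\omega_i:=S_{ii}+b\,dx\ge0$ for $i=1,2$. Let $0\le\omega\le\omega_1+\omega_2$. For smooth $\varphi$, put $N(\varphi)=\|\varphi\|_2^{1/2}\|\varphi\|_{H^1}^{1/2}$. Then*

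$$
\int|\varphi|\,d\omega\le C(D+\|b\|_2)\,N(\varphi).
$$

*If $b=0$, then also $\int|\varphi|^2\,d\omega\le CD\,N(\varphi)^2$.*

*Proof.* Let $m_i(s)=\max\{|\varphi(x)|:x_i=s\}$. The fundamental theorem of calculus for $|\varphi|^2$ on each circle $\{x_i=s\}$ gives

$$
\int m_i^2\,ds\le C\int(|\varphi|^2+|\varphi||\nabla\varphi|)\,dx\le CN(\varphi)^2 .
$$

Consider marginals, meaning push-forwards under $x\mapsto x_i$. Testing with functions of $x_i$ alone shows that the derivative of the marginal of $S_{ii}$ is the marginal of $(\operatorname{div}S)_i$. So the marginal of $S_{ii}$ is a $BV$ function on the circle, bounded by $CD$. The marginal of $b\,dx$ has $L^2$ norm at most $C\|b\|_2$.

Now integrate the inequality $|\varphi(x)|\le m_i(x_i)$, or its square, against $\omega_i$, and sum over $i$. ∎

**Lemma 3** (Tangency). *Let $\omega\ge0$ be a Radon measure on an open subset of $\mathbb R^d$. Let $Y\in L^1_{\rm loc}(\omega;\mathbb R^d)$ be such that $\operatorname{div}(Y\omega)$ is a Radon measure. Let $\Gamma$ be a countably $(d-1)$-rectifiable set of locally finite measure, with unit normal $n$, such that $\mathcal H^{d-1}\llcorner\Gamma\ll\omega$. Then $Y\cdot n=0$ holds $\mathcal H^{d-1}$-a.e. on $\Gamma$.*

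*Proof.* Write a $C^1$ hypersurface locally as $\Sigma=\{F=0\}$, with $F\in C^1$ and $\nabla F\neq0$. For $\psi\in C^1_c$, test $\operatorname{div}(Y\omega)$ with $\psi\,\delta\arctan(F/\delta)$. As $\delta\to0$, these functions tend to $0$ uniformly. Their gradients stay bounded and converge at every point to $\mathbf 1_\Sigma\,\psi\nabla F$.

Dominated convergence gives $\int_\Sigma\psi\,Y\cdot\nabla F\,d\omega=0$. So $Y$ is tangent to $\Sigma$ at $\omega$-a.e. point of $\Sigma$. To conclude, cover almost all of $\Gamma$ by countably many such hypersurfaces. ∎

## 3. Proof of the Theorem

Take the solutions (F1) with data (2), along a sequence $\varepsilon\to0$ in $(0,1)$. Space-time norms are over $\mathbb T^2\times(0,T)$ with $T$ arbitrary, and $L^pX$ means $L^p(0,T;X)$. Constants may depend on $T$ and the data, but not on $\varepsilon$. Subsequences are chosen diagonally in $T$ and are not relabelled.

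### Step 1. Identities and uniform bounds

Define

$$
M_\varepsilon=\frac\varepsilon\sigma\nabla u_\varepsilon\otimes\nabla u_\varepsilon,\qquad f_\varepsilon=\frac{w_\varepsilon\nabla u_\varepsilon}\sigma,\qquad \chi_\varepsilon=\frac1\sigma\int_{-1}^{u_\varepsilon}g,\qquad h_\varepsilon=-\frac{g(u_\varepsilon)w_\varepsilon}{\sigma\varepsilon}.
$$

Pointwise, for every vector $X$,

$$
0\le M_\varepsilon\le2e_\varepsilon I,\qquad|\nabla\chi_\varepsilon|\le e_\varepsilon,\qquad|f_\varepsilon|^2+h_\varepsilon^2=2a_\varepsilon e_\varepsilon,\qquad 2f_\varepsilon\cdot X-X\cdot M_\varepsilon X\le a_\varepsilon.\tag{3}
$$

Let $p_\varepsilon$ be $\Pi_\varepsilon+e_\varepsilon$ minus its spatial mean. The chain rule and (1) give

$$
\operatorname{div}(e_\varepsilon I-M_\varepsilon)=f_\varepsilon,\tag{4}
$$

$$
\partial_tv_\varepsilon+\operatorname{div}(v_\varepsilon\otimes v_\varepsilon)-\Delta v_\varepsilon+\nabla p_\varepsilon=f_\varepsilon,\tag{5}
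$$

$$
\partial_t\chi_\varepsilon+\operatorname{div}(\chi_\varepsilon v_\varepsilon)=h_\varepsilon.\tag{6}
$$

They also give

$$
\partial_te_\varepsilon=\sigma^{-1}\big(w_\varepsilon\partial_tu_\varepsilon+\operatorname{div}(\varepsilon\,\partial_tu_\varepsilon\nabla u_\varepsilon)\big)=-a_\varepsilon-f_\varepsilon\cdot v_\varepsilon-\operatorname{div}(f_\varepsilon+M_\varepsilon v_\varepsilon).
$$

Add the scalar product of (5) with $v_\varepsilon$. The terms $f_\varepsilon\cdot v_\varepsilon$ cancel, and with $k_\varepsilon=\frac12|v_\varepsilon|^2$ we obtain

$$
\partial_t(k_\varepsilon+e_\varepsilon)+|\nabla v_\varepsilon|^2+a_\varepsilon=\Delta k_\varepsilon-\operatorname{div}\big((k_\varepsilon+p_\varepsilon)v_\varepsilon+f_\varepsilon+M_\varepsilon v_\varepsilon\big).\tag{7}
$$

Integrating (7) gives, with a constant independent of $T$,

$$
\sup_{t\ge0}\int(k_\varepsilon+e_\varepsilon)\,dx+\int_0^\infty\!\!\int(|\nabla v_\varepsilon|^2+a_\varepsilon)\,dx\,dt\le C.\tag{8}
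$$

So $f_\varepsilon$ and $h_\varepsilon$ are bounded in $L^2L^1$ by (3), and $v_\varepsilon$ is bounded in $L^4L^4$ by Ladyzhenskaya's inequality.

By (5), $p_\varepsilon=\Delta^{-1}\operatorname{div}f_\varepsilon-\Delta^{-1}\operatorname{div}\operatorname{div}(v_\varepsilon\otimes v_\varepsilon)$. The kernel of $\Delta^{-1}\operatorname{div}$ is $O(|x|^{-1})$, so it lies in $L^r$ for $r<2$. The operator $\Delta^{-1}\operatorname{div}\operatorname{div}$ is bounded on $L^2$. Hence $p_\varepsilon$ is bounded in $L^2L^r$ for every $r\in(1,2)$.

Next let $b_\varepsilon=(\operatorname{tr}M_\varepsilon-e_\varepsilon)^+$. Lemma 1 says that

$$
\|b_\varepsilon(t)\|_2^2\le C\varepsilon\,\|a_\varepsilon(t)\|_1.\tag{9}
$$

At each time, apply Lemma 2 with $S=(e_\varepsilon I-M_\varepsilon)\,dx$, $b=b_\varepsilon$ and $\omega=e_\varepsilon\,dx$. Its hypotheses hold because

$$
e_\varepsilon-(M_\varepsilon)_{ii}+b_\varepsilon\ge0,\qquad 2e_\varepsilon-\operatorname{tr}M_\varepsilon+2b_\varepsilon\ge e_\varepsilon .
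$$

By (4), (8) and (9), the factor $D+\|b_\varepsilon\|_2$ is bounded in $L^2(0,T)$. The Cauchy–Schwarz inequality in time gives the key estimate

$$
\int_0^T\!\!\int|\varphi|\,e_\varepsilon\,dx\,dt\le C\,\|\varphi\|_{L^2L^2}^{1/2}\,\|\varphi\|_{L^2H^1}^{1/2}\qquad\text{for smooth }\varphi.\tag{10}
$$

In particular, $M_\varepsilon v_\varepsilon$ is bounded in $L^1L^1$.

### Step 2. Compactness

*The fluid.* By (5), $\partial_tv_\varepsilon$ is bounded in $L^2H^{-2}$. By the Aubin–Lions–Simon theorem and the $L^4L^4$ bound, a subsequence satisfies

$$
\begin{gathered}
v_\varepsilon\to v\quad\text{in }L^2L^3,\ L^3L^3\text{ and }C([0,T];H^{-1}),\\
\nabla v_\varepsilon\rightharpoonup\nabla v\ \text{ in }L^2L^2,\qquad p_\varepsilon\rightharpoonup\Pi\ \text{ in }L^2L^r\quad(1<r<2).
\end{gathered}\tag{11}
$$

By (8), $v$ has the stated regularity and is weakly continuous in $L^2$, and $v_\varepsilon(t)\rightharpoonup v(t)$ in $L^2$ for every $t$. This last convergence is strong for $t=0$ and, along a further subsequence, for a.e. $t$. Put $k=\frac12|v|^2$.

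*The phase.* By (3) and (6), $\chi_\varepsilon$ is bounded in $L^\infty W^{1,1}$ and $\partial_t\chi_\varepsilon$ is bounded in $L^2H^{-2}$. The same theorem gives $\chi_\varepsilon\to\chi$ in $C([0,T];L^1)$. Since $\int W(u_\varepsilon(t))\,dx\le C\varepsilon$, we have $\chi(t)=\mathbf 1_{E(t)}$ for some set $E(t)$, for every $t$. By (2), $E(0)=E_0$.

*The interface.* For smooth $\psi(x)$, identity (7) and Step 1 show that $t\mapsto\int\psi\,(k_\varepsilon+e_\varepsilon)\,dx$ is bounded in $BV(0,T)$. Apply Helly's theorem to a countable dense family of such $\psi$. Along a subsequence, $(k_\varepsilon+e_\varepsilon)(t)\,dx$ then converges weakly for every $t$. Define $\lambda_t$ by

$$
(k_\varepsilon+e_\varepsilon)(t)\,dx\rightharpoonup k(t)\,dx+\lambda_t\qquad\text{for every }t\ge0.\tag{12}
$$

For continuous $\psi\ge0$, lower semicontinuity of the total variation and of the kinetic energy gives

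$$
\int\psi\,d|\nabla\chi(t)|\le\limsup_{\varepsilon\to0}\int\psi\,e_\varepsilon(t)\,dx\le\int\psi\,d\lambda_t .
$$

Thus $|\nabla\mathbf 1_{E(t)}|\le\lambda_t$ for every $t$. Whenever $v_\varepsilon(t)\to v(t)$ strongly, (12) says that $e_\varepsilon(t)\,dx\rightharpoonup\lambda_t$. In particular, (2) shows that $\lambda_0$ and $|\nabla\mathbf 1_{E_0}|$ have equal mass, so they coincide. By dominated convergence, $e_\varepsilon\,dx\,dt\rightharpoonup\lambda$.

*The other densities.* By (3) and (8), after a last extraction we have, as measures on $\mathbb T^2\times[0,T]$,

$$
M_\varepsilon\rightharpoonup B\lambda,\qquad\nabla\chi_\varepsilon\rightharpoonup G\lambda,\qquad f_\varepsilon\rightharpoonup H\lambda,\qquad h_\varepsilon\rightharpoonup h\lambda.\tag{13}
$$

Here $B$ and $G$ are bounded, and $B$ is symmetric and nonnegative. The densities $H,h\in L^2(\lambda)$ come from the Riesz representation theorem. Indeed, for continuous $X$,

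$$
\Big|\int_0^T\!\!\int f_\varepsilon\cdot X\,dx\,dt\Big|\le C\Big(\int_0^T\!\!\int|X|^2e_\varepsilon\,dx\,dt\Big)^{1/2}
$$

with $C$ independent of $T$, and likewise for $h_\varepsilon$.

These sequences and $e_\varepsilon$ are bounded in $L^2L^1$, so they do not concentrate on time slices. The convergences therefore also hold on each $\mathbb T^2\times[t_1,t_2]$.

Passing to the limit in (5) proves (b).

### Step 3. The limit interface

By (8) and Fatou's lemma, $\liminf_\varepsilon\|a_\varepsilon(t)\|_1<\infty$ for a.e. $t$. Applying (F2) along a subsequence depending on $t$ shows that $\lambda_t$ is integral for a.e. $t$. Let $n$ be its unit normal.

Pass to the limit in (4) and test with a countable dense family of vector fields. This gives

$$
\operatorname{div}\big((I-B)\lambda_t\big)=H\lambda_t\qquad\text{for a.e. }t .
$$

Lemma 3, applied to each row of $I-B$, yields $Bn=n$ at $\lambda_t$-a.e. point. On the other hand, $\operatorname{tr}M_\varepsilon\le e_\varepsilon+b_\varepsilon$, and $b_\varepsilon\to0$ in $L^2L^2$ by (9). So $\operatorname{tr}B\le1$. A nonnegative symmetric matrix with these two properties equals $n\otimes n$. Hence

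$$
B=P^\perp,\qquad\operatorname{div}(P\lambda_t)=H\lambda_t,\tag{14}
$$

and $H$ is the generalized mean curvature.

Let $\zeta\ge0$ be continuous. The last inequality in (3) now gives

$$
\int_{t_1}^{t_2}\!\!\int\zeta\,\big(2H\cdot X-|P^\perp X|^2\big)\,d\lambda\le\liminf_{\varepsilon\to0}\int_{t_1}^{t_2}\!\!\int\zeta a_\varepsilon\,dx\,dt<\infty .
$$

This holds for continuous $X$, and by density for all $X\in L^2(\lambda)$. Take first $\zeta=1$ and $X=sPH$ with $s\to\infty$. Then take $X=H$ with general $\zeta$. We obtain

$$
PH=0,\qquad\int_{t_1}^{t_2}\!\!\int\zeta|H|^2\,d\lambda\le\liminf_{\varepsilon\to0}\int_{t_1}^{t_2}\!\!\int\zeta a_\varepsilon\,dx\,dt.\tag{15}
$$

### Step 4. The fluid velocity on the interface

For a.e. $t$, apply Lemma 2 with $S=P\lambda_t$, $b=0$ and $\omega=\lambda_t$. By (14), $D\le C(1+\|H\|_{L^2(\lambda_t)})$, which belongs to $L^2(0,T)$. Since $\lambda_t\ll\mathcal H^1$, mollification and Fatou's lemma extend the quadratic inequality of Lemma 2 to all of $H^1$. Integrating in time, we find for all $\varphi\in L^\infty L^2\cap L^2H^1$ that

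$$
\int_0^T\!\!\int|\varphi|^2\,d\lambda\le C\,\|\varphi\|_{L^\infty L^2}\,\|\varphi\|_{L^2H^1}.\tag{16}
$$

Taking $\varphi=v$ completes the proof of (a).

We claim that, as measures on each $\mathbb T^2\times[t_1,t_2]$,

$$
M_\varepsilon v_\varepsilon\rightharpoonup P^\perp v\,\lambda,\qquad v_\varepsilon\cdot\nabla\chi_\varepsilon\rightharpoonup v\cdot G\,\lambda.\tag{17}
$$

Choose smooth $\varphi_j\to v$ in $L^2H^1$, bounded in $L^\infty L^2$. By (13) and (14), the claim holds with $\varphi_j$ in place of both $v_\varepsilon$ and $v$. Since $|M_\varepsilon|+|\nabla\chi_\varepsilon|\le Ce_\varepsilon$, the errors in this replacement are controlled by

$$
\limsup_{\varepsilon\to0}\int_0^T\!\!\int|v_\varepsilon-\varphi_j|\,e_\varepsilon\,dx\,dt\qquad\text{and}\qquad\int_0^T\!\!\int|v-\varphi_j|\,d\lambda .
$$

The first is at most $C\|v-\varphi_j\|_{L^2L^2}^{1/2}$ by (10) and (11). The second tends to zero by (16). Letting $j\to\infty$ proves (17).

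From now on write $V=H+P^\perp v$.

### Step 5. Brakke's inequality

Fix $0\le t_1<t_2$, and write $\iint$ for integration over $\mathbb T^2\times[t_1,t_2]$. By approximation we may assume that $\zeta\ge0$ is smooth. Set

$$
K=\iint\Big(k\,(\partial_t\zeta+\Delta\zeta)+(k+\Pi)\,v\cdot\nabla\zeta-\zeta|\nabla v|^2\Big)\,dx\,dt .
$$

Multiply (7) by $\zeta$, integrate, and let $\varepsilon\to0$. The endpoint terms converge by (12). The dissipation terms are lower semicontinuous by (11) and (15). The remaining terms converge by Step 2 and (17). Hence

$$
\Big[\int\zeta k\,dx+\int\zeta\,d\lambda_t\Big]_{t_1}^{t_2}\le K+\iint\big(\partial_t\zeta+V\cdot\nabla\zeta-\zeta|H|^2\big)\,d\lambda.\tag{18}
$$

We next show that the kinetic energy satisfies the equality

$$
\Big[\int\zeta k\,dx\Big]_{t_1}^{t_2}=K+\iint\zeta\,H\cdot v\,d\lambda.\tag{19}
$$

Let $\rho_\delta$ be an even mollifier in space. Put $v^\delta=\rho_\delta*v$ and $\eta_\delta=\rho_\delta*(\zeta v^\delta)$. By (b) and the weak continuity of $v$, the field $v^\delta$ is absolutely continuous in time. Mollifying the equation in (b) and multiplying by $\zeta v^\delta$ gives

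$$
\begin{aligned}
\Big[\int\tfrac12\zeta|v^\delta|^2dx\Big]_{t_1}^{t_2}
={}&\iint\Big(\tfrac12|v^\delta|^2\partial_t\zeta+(v\otimes v-\nabla v):\nabla\eta_\delta+\Pi\operatorname{div}\eta_\delta\Big)dx\,dt\\
&+\iint H\cdot\eta_\delta\,d\lambda .
\end{aligned}
$$

As $\delta\to0$, the following convergences hold:

- $v^\delta(t)\to v(t)$ in $L^2$ for every $t$.
- $\eta_\delta\to\zeta v$ in $L^2H^1$, boundedly in $L^\infty L^2$, and hence in $L^2(\lambda)$ by (16).
- $\operatorname{div}\eta_\delta=\rho_\delta*(v^\delta\cdot\nabla\zeta)\to v\cdot\nabla\zeta$ in $L^2L^3$.

Since $v\otimes v-\nabla v\in L^2L^2$, $\Pi\in L^2L^{3/2}$ and $H\in L^2(\lambda)$, every term converges. Finally, $\operatorname{div}v=0$ gives, for a.e. $t$,

$$
\int(v\otimes v-\nabla v):\nabla(\zeta v)\,dx=\int\big(k\,v\cdot\nabla\zeta+k\,\Delta\zeta-\zeta|\nabla v|^2\big)\,dx .
$$

This proves (19).

Subtract (19) from (18). Because $PH=0$, we have $|H|^2+H\cdot v=H\cdot V$, and the result is (c).

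### Step 6. Transport of the phase

Test (6) with $\phi$ and pass to the limit. For all $0\le t_1<t_2$,

$$
\int_{E(t)}\phi\,dx\Big|_{t_1}^{t_2}=\iint\chi\,(\partial_t\phi+v\cdot\nabla\phi)\,dx\,dt+\iint\phi\,h\,d\lambda.\tag{20}
$$

We can also write (6) as $\partial_t\chi_\varepsilon=h_\varepsilon-v_\varepsilon\cdot\nabla\chi_\varepsilon$. Then (13) and (17) give

$$
\nabla_{x,t}\,\chi=(G,\ h-v\cdot G)\,\lambda.\tag{21}
$$

The density $h-v\cdot G$ is in $L^2(\lambda)$ on $[0,T]$, and $\chi\in C([0,T];L^1)$. So for $t_1<t_2\le T$,

$$
\|\chi(t_2)-\chi(t_1)\|_1\le\iint|h-v\cdot G|\,d\lambda\le C\,(t_2-t_1)^{1/2}.
$$

This is the Hölder continuity in (d).

It remains to identify $h$. By (21), the set $E=\{\chi=1\}$ has locally finite perimeter in $\mathbb T^2\times(0,\infty)$, and

$$
\mathcal H^2\llcorner\partial^*E=|\nabla_{x,t}\chi|\ll\lambda .
$$

By (c), the distribution $-\operatorname{div}_{x,t}\big((V,1)\lambda\big)-(H\cdot V)\lambda$ is nonnegative, and is therefore a Radon measure. So $\operatorname{div}_{x,t}\big((V,1)\lambda\big)$ is a Radon measure too.

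Lemma 3 with $d=3$, $\omega=\lambda$ and $\Gamma=\partial^*E$ shows that $(V,1)$ is orthogonal to the normal of $E$ at $|\nabla_{x,t}\chi|$-a.e. point. By (21), this means that

$$
V\cdot G+h-v\cdot G=0\qquad\lambda\text{-a.e.}\tag{22}
$$

For a.e. $t$, Fubini's theorem gives

$$
G\lambda_t=\nabla\chi(t)=-\nu_{E(t)}\,\mathcal H^1\llcorner\partial^*E(t).
$$

Since $\mathcal H^1\llcorner\partial^*E(t)\le\lambda_t$, the tangent lines of $\partial^*E(t)$ and of $\lambda_t$ agree almost everywhere on $\partial^*E(t)$. Thus $P^\perp G=G$, and (22) reduces to $h=-H\cdot G$. In other words,

$$
h\,\lambda_t=H\cdot\nu_{E(t)}\,\mathcal H^1\llcorner\partial^*E(t)\qquad\text{for a.e. }t .
$$

Inserting this in (20) proves (d) and completes the proof of the Theorem. ∎
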